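# Exact Family–Vicsek scaling of a randomly kicked quantum gas: diffusive exponents outside the Edwards–Wilkinson class

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent cold-atom experiment found Family–Vicsek scaling in a Bose gas driven by random kicks and assigned it to the Edwards–Wilkinson (EW) class. We analyze the hard-core model of that experiment rigorously, at arbitrary kick strength and rate. We prove that its exponents are $(\alpha,\beta,z)=(1/2,1/4,2)$, both on a ring and between hard walls. We also obtain the full scaling function on the ring and a closed formula for the diffusion constant. The fluctuations are nevertheless not those of the EW equation. Because the kicks repeat every $N$ sites, the growing surface has long-range order: the correlation coefficient of two distant heights tends to $1/(N+1)$ instead of zero. For the experimental protocol this number is $1/5$.

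## Introduction

The width of a growing surface often depends on time and size only through the Family–Vicsek (FV) form $w=L^\alpha f(t/L^z)$, with $w\propto t^\beta$ at early times [1]. The simplest example is the Edwards–Wilkinson equation, whose exponents are $(1/2,1/4,2)$ [2]. Fujimoto, Hamazaki and Kawaguchi carried this picture to quantum gases by treating the integrated density as a height [3]. Kwon *et al.* have now measured it in an optical lattice [4]. Under randomly timed kicks they found the exponents $[0.49(1),0.23(2),1.9(2)]$, supported them by simulations up to $L=64$, and concluded that the gas is in the EW class.

Theory for noisy chains has mostly concerned noise that is independent from site to site. This includes the EW exponents under dephasing [5], exact current statistics [6], and FV scaling under local dissipation [7]. The kicks of Ref. [4] are different, because they repeat every four sites. For one particle in such a potential, Hamza, Kang and Schenker proved that the mean density is a superposition of diffusions, one for each Bloch momentum [8]. For many fermions, Alba studied entanglement on a ring with spatially periodic white-noise hopping [9,10], and found that the slow modes are $su(N)$ singlets built from nearby momenta. These works do not determine the roughness measured in Ref. [4]. That quantity involves kicks of finite duration, hard walls, and fluctuations from one kick history to another.

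Here we prove the FV exponents for the kicked chain and compute its amplitudes. In a periodic chain, momenta closer than $t^{-1/2}$ respond coherently to the kicks. The charge moved through the chain therefore fluctuates between histories as strongly, in order of magnitude, as it fluctuates quantum mechanically. This produces a rigid random displacement of the whole surface, which the EW equation does not have. All proofs are in the Supplemental Materials.

## Family–Vicsek scaling in the kicked chain

We set $\hbar$, the hopping and the lattice spacing to one, and consider hard-core bosons with

$$
\hat H(t)=-\sum_x(\hat b_x^\dagger\hat b_{x+1}+{\rm h.c.})+\sum_x u(x-a_t)\,\hat n_x .\tag{1}
$$

The clock $a_t\in\mathbb Z_N$ starts from a fixed value and steps forward by one at Poisson rate $\gamma>0$. We assume the following.

- The real profile $u$ has period $N\ge3$, and its Fourier coefficients at $2\pi m/N$, $m=1,\dots,N-1$, are nonzero.
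- The initial state is an $N$-periodic occupation pattern with filling $0<\nu<1$. We write $\chi=\nu(1-\nu)$.
- The length $L\ge 2N$ is even and divisible by $N$.

Reference [4] has $N=4$, $\nu=1/2$, $\gamma=1$, and one bump of height $\Delta=10$ per cell. Its measured leakage of 40% onto neighboring sites is also allowed, since it multiplies the Fourier coefficients by $1+0.8\cos(\pi m/2)\ne0$.

The height is $\hat h_x=\sum_{j=1}^x(\hat n_j-\nu)$, and the roughness is $w^2(L,t)={\rm Var}\,\hat h_{L/2}$. As in Ref. [4], variances and covariances include both the quantum average and the average $\mathbb E$ over kick histories. The constants $C,c,K>0$, and those implicit in $O(\cdot)$, depend only on $N$, $u$ and $\gamma$.

On Bloch waves $e^{ikx}\varphi(x)$ with $N$-periodic $\varphi$, the one-particle Hamiltonian is the $N\times N$ matrix $H_{k,a}=H^0_k+V_a$, where

$$
(H^0_k\varphi)(x)=-e^{ik}\varphi(x+1)-e^{-ik}\varphi(x-1),\qquad V_a(x)=u(x-a).
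$$

Let $v_k=\partial_kH_k^0$, and let $f_k(a)$ be the unique traceless solution of

$$
i[H_{k,a},f_k(a)]+\gamma\big(f_k(a+1)-f_k(a)\big)=-v_k .\tag{2}
$$

An overline denotes the uniform average over $a$, and $\langle\cdot\rangle_k$ the average over $k\in[0,2\pi)$. We define

$$
D(k)=\frac1N\,\overline{{\rm tr}\,v_kf_k}>0,\qquad D_*(k)=\frac{N^2}{N^2-1}\,D(k).\tag{3}
$$

Here $D(k)$ is the one-particle diffusion constant, of the kind introduced in Ref. [8]. For the four-site bump it has a closed form.

**Proposition 1.** Let $N=4$ and $u(x)=\Delta\,\delta_{x\equiv0}$. With $\eta=4/\Delta$ and $W=\gamma^4+3\gamma^2+6$,

$$
D(k)=\frac{\gamma(3\gamma^2+10)-2(\gamma^2-2)\eta\sin4k}{2W}+\frac{\eta^2}{\gamma^2+1}\left[\frac{\gamma(\gamma^2+2)}2+\frac{2\sin^24k}{\gamma W}\right].\tag{4}
$$

In particular, $D(k)$ is never constant. At $\Delta=10$ and $\gamma=1$ it equals $0.77+0.04\sin4k+0.016\sin^24k$, so that $\langle D_*\rangle_k\simeq0.83$.

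## Scaling function on a ring

Consider first the EW equation $\partial_th=D\partial_x^2h+\sqrt{2D\chi}\,\xi$, with white noise $\xi$ and a flat initial surface. On a ring, the variance of $h(L/2)-h(0)$ is $\chi LF(Dt/L^2)$, where

$$
F(s)=\frac2{\pi^2}\sum_{n=1,3,5,\dots}\frac{1-e^{-8\pi^2n^2s}}{n^2}.\tag{5}
$$

The kicked gas follows a continuous mixture of these curves.

**Theorem 1.** On a ring, for all $L$ and all $t\ge0$,

$$
\Big|\,w^2(L,t)-\chi L\,\big\langle F\big(D_*t/L^2\big)\big\rangle_k\Big|\le C\log\big(2+\min(t,L)\big).\tag{6}
$$

We have $F(s)\sim2\sqrt{2s/\pi}$ for small $s$, and $F(\infty)=1/4$. Equation (6) is therefore the FV collapse with exponents $(1/2,1/4,2)$, uniformly in time.

For the four-site bump, no rescaling of the axes turns the mixture into Eq. (5). Indeed, $1/4-F(B\tau)$ is the Laplace transform of an atomic measure for every $B>0$. In contrast, $\langle 1/4-F(D_*\tau)\rangle_k$ is the Laplace transform of a measure without atoms, because $D_*$ is analytic and not constant. At the experimental parameters this deviation is small, since $D$ varies by only about $\pm5\%$. The open chain shows a much larger one.

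## Departure from the Edwards–Wilkinson class

On the line, the EW heights at distance $r$ have covariance $\chi\Phi(r,Dt)$, where

$$
\Phi(r,s)=\int_{\mathbb R}\frac{dq}{2\pi}\,\frac{1-e^{-2sq^2}}{q^2}\cos qr,\qquad\Phi(0,s)=\sqrt{2s/\pi}.\tag{7}
$$

The ratio $\Phi(r,s)/\Phi(0,s)$ vanishes as $r/\sqrt s\to\infty$. We now turn to the geometry of the experiment.

**Theorem 2.** Consider the chain with hard walls.

(a) If $t\ge2$ and $x,y$ are at distance at least $K\sqrt{t\log t}$ from both walls, then

$$
{\rm Cov}(\hat h_x,\hat h_y)=\chi\Big\langle\Phi(|x-y|,D_*t)+\frac1N\,\Phi(0,D_*t)\Big\rangle_k+O(\log t).\tag{8}
$$

(b) For all $t\ge0$,

$$
\Big|\,w^2(L,t)-\frac{\chi L^2}{4(L-1)}\Big|\le CL^2e^{-ct/L^2}.\tag{9}
$$

Part (a) gives the growth law

$$
w^2(L,t)=\frac{N+1}N\,\chi\Big\langle\sqrt{2D_*t/\pi}\Big\rangle_k+O(\log t),\qquad 2\le t\le \frac{cL^2}{\log L}.\tag{10}
$$

Thus $\beta=1/4$. For $\Delta=10$ and $\gamma=1$ the leading term is about $0.227\sqrt t$. Part (b) gives $\alpha=1/2$ and saturation for $t\ge CL^2\log L$. The two bounds locate the crossover at $t=L^{2+o(1)}$, so $z=2$.

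The first term in Eq. (8) is the quantum covariance, averaged over histories. The second is the covariance of the quantum means between histories, and it does not depend on distance. Hence, as $t\to\infty$ and $|x-y|/\sqrt t\to\infty$ under the conditions of (a),

$$
\frac{{\rm Cov}(\hat h_x,\hat h_y)}{\sqrt{{\rm Var}\,\hat h_x\,{\rm Var}\,\hat h_y}}\longrightarrow\frac1{N+1}.\tag{11}
$$

This limit is independent of the filling and of the strength, shape and rate of the kicks. For the EW equation it is zero, whatever the parameters. The protocol of Ref. [4] gives $1/5$, so its surface does not have the EW covariance at large scales.

## Dynamics of correlations

The same long-range order appears in the density. Let $\delta_d=1$ if $N$ divides $d$, and $\delta_d=0$ otherwise. Set

$$
g_k(d,t)=\frac{e^{-d^2/8D_*(k)t}}{\sqrt{8\pi D_*(k)t}},\qquad\kappa=\frac{N\chi}{N^2-1}.
$$

**Theorem 3.** For sites $x\ne y$ satisfying the conditions of Theorem 2(a), and with $d=|x-y|$,

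$$
{\rm Cov}(\hat n_x,\hat n_y)=\kappa\,\big\langle(N\delta_d-1)\,g_k(0,t)-(N-\delta_d)\,g_k(d,t)\big\rangle_k+O(1/t).\tag{12}
$$

Averaging over $N$ consecutive values of $d$ leaves the negative diffusive profile $-\chi\langle g_k(d,t)\rangle_k$. The constant $0.9(1)$ fitted to such a profile in Ref. [4] should therefore be compared with $\langle D_*\rangle_k\simeq0.83$. The comparison is only indicative, since that fit uses $t\le10$ and Eq. (4) omits the leakage.

Before averaging, the correlations have a pronounced structure. For $N=4$ and $\nu=1/2$, the leading term is $\frac15\langle g_k(0,t)-g_k(d,t)\rangle_k$ when $4$ divides $d$. This is positive and does not decay with distance. At all other distances the leading term is $-\frac1{15}\langle g_k(0,t)+4g_k(d,t)\rangle_k$.

## Discussions

We have proved the diffusive exponents measured in Ref. [4] for the model used to describe that experiment, and we have determined its amplitudes without fitting parameters. The exponents alone do not identify the class. Periodic kicks give a family of height covariances, and the period can be read off from Eq. (11). Both Eq. (11) and the sign pattern in Eq. (12) can be tested with site-resolved images, provided the kick history is redrawn between shots.

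Our results concern second moments in the hard-core limit, and chains with $L\le24$ may show sizable corrections. With hard walls we have not determined the scaling function inside the window $L^2/\log L\lesssim t\lesssim L^2\log L$, where the walls mix Bloch momenta. That function remains open, as does the effect of a finite interaction strength. We have not revisited the clean ballistic chain, for which exact results are given in Ref. [11].

## References

1. F. Family and T. Vicsek, J. Phys. A **18**, L75 (1985).
2. S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. A **381**, 17 (1982).
3. K. Fujimoto, R. Hamazaki and Y. Kawaguchi, Phys. Rev. Lett. **124**, 210604 (2020).
4. K. Kwon *et al.*, arXiv:2603.09060.
5. K. Fujimoto, R. Hamazaki and Y. Kawaguchi, Phys. Rev. Lett. **129**, 110403 (2022).
6. T. Ishiyama, K. Fujimoto and T. Sasamoto, arXiv:2504.06989.
7. C. P. Moca, D. Sticlet, T. Vicsek and B. Dóra, arXiv:2603.23388.
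8. E. Hamza, Y. Kang and J. Schenker, Lett. Math. Phys. **95**, 53 (2011); arXiv:1002.0599.
9. V. Alba, Phys. Rev. B **113**, 075145 (2026); arXiv:2507.11674.
10. V. Alba, arXiv:2612.16447.
11. K. Fujimoto and T. Sasamoto, arXiv:2403.18523.
12. C.-A. Pillet, Commun. Math. Phys. **102**, 237 (1985).
13. Y. Kang and J. Schenker, J. Stat. Phys. **134**, 1005 (2009).
14. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).
15. S. Lloyd, Science **261**, 1569 (1993).
16. D. Wei, Sci. China Math. **64**, 507 (2021); arXiv:1811.11904.

---

# Supplemental Materials

## 1. Averaged dynamics

The Jordan–Wigner transformation maps Eq. (1) to free fermions and leaves the densities unchanged. On a ring, the fermions are periodic or antiperiodic according to the parity of their number.

Let $H^0$ be the one-particle hopping operator, $U(t)$ the one-particle propagator, and $G_0$ the projector onto the initially occupied sites. The correlation matrix is $G(t)=U(t)G_0U(t)^\dagger$. Let $\Pi_b$ project onto the sites $x\equiv b \pmod N$.

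An $N$-periodic operator $A$ has Bloch matrices $A_k$. The Bloch matrices of $G(t)-\nu$ are $X_k(t)=U_k(t)XU_k(t)^\dagger$, where $X$ is diagonal, ${\rm tr}X=0$ and ${\rm tr}X^2=N\chi$. On $\mathbb Z$,

$$
G_{xy}(t)-\nu\delta_{xy}=\big\langle e^{ik(x-y)}X_k(t)_{xy}\big\rangle_k ,\tag{S1}
$$

with matrix indices read modulo $N$. The shift $k\to k+2\pi/N$ conjugates all Bloch matrices by one diagonal unitary. Traces of their products, and the integrand of (S1), are therefore $2\pi/N$-periodic.

### 1.1 Generator and a commutator estimate

We use three representations $A\mapsto\widehat A$ on finite-dimensional spaces $\mathcal W$, each with the Hilbert–Schmidt norm:

- (i) $\mathcal W=sl_N$ and $\widehat A={\rm ad}A_k$.
- (ii) $\mathcal W=sl_N\otimes sl_N$ and $\widehat A={\rm ad}A_k\otimes1+1\otimes{\rm ad}A_{k+q}$.
- (iii) $\mathcal W$ is the space of traceless operators on the $r$-fermion space of the open chain, with $r=1$ or $2$. Here $\widehat A$ is the commutator with the second quantization of $A$.

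Each representation preserves commutators and Hermiticity, sends the identity to zero, and obeys $\|\widehat A\|\le4\|A\|$.

Following the augmented-space method [8,12,13], consider functions $\Psi:\mathbb Z_N\to\mathcal W$ with $\|\Psi\|^2=\overline{\|\Psi(a)\|^2}$. Define

$$
(\mathcal L\Psi)(a)=i(\widehat H^0+\widehat V_a)\Psi(a)+\gamma\nabla\Psi(a),\qquad\nabla\Psi(a)=\Psi(a+1)-\Psi(a).
$$

Conditioning on the first time step gives $(e^{t\mathcal L}\Psi)(a_0)=\mathbb E[U(t)^\dagger\Psi(a_t)U(t)]$, where $U$ acts in the given representation. Moreover,

$$
-{\rm Re}\,(\Psi,\mathcal L\Psi)=\tfrac\gamma2\|\nabla\Psi\|^2\ge c\,\|\Psi-\overline\Psi\|^2.\tag{S2}
$$

For $O\in\mathcal W$, put $\mathcal E(O)=\|\widehat H^0O\|^2+\sum_b\|\widehat\Pi_bO\|^2$.

**Lemma 1.** If $\omega$ is real and $\Theta=(\mathcal L-i\omega)\Psi$, then

$$
\|\Psi-\overline\Psi\|^2+\omega^2\|\overline\Psi\|^2+\mathcal E(\overline\Psi)\le C\delta^2,\qquad\delta^2=\|\Theta\|^2+\|\Psi\|\|\Theta\|.
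$$

*Proof.* Let $M\ge1$ be a bound on $\|\mathcal L\|$ that is independent of $L$, $k$ and $q$. If $|\omega|\ge2M$, then $|\omega|\|\Psi\|\le2\|\Theta\|$ and the claim follows.

Otherwise, (S2) gives $\|\Psi-\overline\Psi\|\le C\delta$. Hence

$$
\|(\widehat H^0+\widehat V_a-\omega)\overline\Psi\|\le C\delta\qquad\text{for every }a.
$$

By the Fourier assumption on $u$, the differences $V_a-V_{a'}$ span all periodic potentials of mean zero. Therefore $\|\widehat\Pi_b\overline\Psi\|\le C\delta$ for every $b$.

The operators $\widehat\Pi_b$ commute and have integer spectrum. So $\overline\Psi$ is within $C\delta$ of a vector $O$ in their joint kernel, and $\|(\widehat H^0-\omega)O\|\le C\delta$. Every hop changes the sublattice, so $\widehat H^0O$ is orthogonal to that kernel. Thus $\widehat H^0O$ and $\omega O$ are separately bounded by $C\delta$. ∎

Setting $\Theta=0$ shows that an eigenvector of $\mathcal L$ with imaginary eigenvalue has eigenvalue zero and is constant in $a$. It is annihilated by the complex Lie algebra generated by $H^0$ and the $\Pi_b$. This algebra contains

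$$
B_b=[\Pi_b,[\Pi_{b+1},H^0]]=\sum_{x\equiv b}\big(|x\rangle\langle x+1|+{\rm h.c.}\big).\tag{S3}
$$

It also contains $\frac12(B_b\pm[\Pi_b,B_b])$, whose Bloch matrices are $e^{ik}E_{b,b+1}$ and $e^{-ik}E_{b+1,b}$. Here $E_{bb'}$ are the matrix units.

### 1.2 One Bloch momentum

These matrix units generate $sl_N$, so in case (i) there is no imaginary eigenvalue. Compactness in $k$ gives $\|e^{t\mathcal L}\|\le Ce^{-ct}$. It follows that $\mathbb EX_k(t)=O(e^{-ct})$. It also follows that Eq. (2) has a unique traceless solution, which is Hermitian and analytic in $k$. By (S2),

$$
\gamma\,\overline{{\rm tr}(\nabla f_k)^2}=2ND(k).\tag{S4}
$$

Suppose $D(k)=0$. Then $f_k$ is independent of $a$ and commutes with all $V_a-V_{a'}$, so it is diagonal. Equation (2) then requires $(f_k)_{x+1,x+1}-(f_k)_{xx}=-1$ all around $\mathbb Z_N$, which is impossible. Hence $c\le D(k)\le C$.

### 1.3 Two Bloch momenta

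**Lemma 2.** Let $B(a)$ and $B'(a)$ be traceless matrices of bounded norm. Uniformly in $k$, $|q|\le\pi/N$ and $t\ge0$,

$$
\mathbb E\big[{\rm tr}\big(B(a_t)X_k(t)\big)\,{\rm tr}\big(B'(a_t)X_{k+q}(t)\big)\big]
=\kappa\,\overline{{\rm tr}BB'}\,e^{-2D_*(k)q^2t}+O\big(|q|e^{-cq^2t}+e^{-ct}\big).\tag{S5}
$$

The singlet reduction used here is the mechanism that Ref. [10] identifies for white-noise hopping.

*Proof.* We work in case (ii). The left side is $(e^{t\mathcal L}(B\otimes B'))(a_0)$ traced against $X\otimes X$.

*Small $q$.* At $q=0$, Lemma 1 and Schur's lemma show that the only imaginary eigenvalue is zero. Its eigenvector is $\Omega=\sum_\alpha T_\alpha\otimes T_\alpha$, where the $T_\alpha$ form an orthonormal Hermitian basis of $sl_N$. Since $\mathcal L^\dagger\Omega=0$ as well, the eigenvalue is simple and its spectral projection is orthogonal. The gap is uniform in $k$ by compactness. For $|q|\le q_0$, the eigenvalue therefore continues analytically to $\lambda(k,q)$, and the projection changes by $O(q)$.

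The perturbation of $\mathcal L$ is $i\,1\otimes{\rm ad}(qv_k+\frac12q^2\partial_kv_k)+O(q^3)$. The expectation of the displayed term in $\Omega$ vanishes, because ${\rm tr}\,{\rm ad}A=0$ for every $A$.

Since $\Omega$ is invariant, the map $\iota(A)=(1\otimes{\rm ad}A)\Omega$ intertwines case (i) with case (ii) at $q=0$. Hence $\mathcal L\,\iota(f_k)=-\iota(v_k)$. Second-order perturbation theory now gives

$$
\lambda=-q^2\,\frac{\overline{{\rm tr}({\rm ad}v_k\,{\rm ad}f_k)}}{N^2-1}+O(q^3)=-2D_*(k)q^2+O(q^3).
$$

The last step uses ${\rm tr}({\rm ad}A\,{\rm ad}A')=2N\,{\rm tr}AA'$ for traceless matrices.

At $q=0$, the projection of $B\otimes B'$ is $\Omega\,\overline{{\rm tr}BB'}/(N^2-1)$. Tracing $\Omega$ against $X\otimes X$ gives $N\chi$. Finally, for small enough $q_0$, we have $|e^{\lambda t}-e^{-2D_*q^2t}|\le C|q|^3te^{-2cq^2t}\le C|q|e^{-cq^2t}$. This proves (S5) for $|q|\le q_0$.

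*Remaining $q$.* Let $q_0\le|q|\le\pi/N$, and let $O$ be an invariant vector. The nested commutator around the cell is

$$
[E_{12},[E_{23},\dots,[E_{N-1,N},E_{N1}]\dots]]=E_{11}-E_{22}=:Z_0.
$$

Thus $O$ is annihilated by $e^{iNk}\,{\rm ad}Z_0\otimes1+e^{iN(k+q)}\,1\otimes{\rm ad}Z_0$. It is also annihilated by $\widehat\Pi_1-\widehat\Pi_2$, which is the same operator without the phases. Since $e^{iNq}\ne1$, we obtain $(1\otimes{\rm ad}Z_0)O=0$.

The set of $A\in sl_N$ with $(1\otimes{\rm ad}A)O=0$ is stable under commutators with the generators. It is therefore a nonzero ideal, hence all of $sl_N$, and so $O=0$. By compactness the semigroup is $O(e^{-ct})$ in this range, as is the main term of (S5). ∎

Now let $B_k(a)$ and $B'_k(a)$ be traceless and smooth in $k$, and suppose their traces against $X_k$ are $2\pi/N$-periodic. Write the double momentum average as $\langle N\int_{-\pi/N}^{\pi/N}\frac{dq}{2\pi}\cdots\rangle_k$ and apply (S5). For $t\ge1$ this gives

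$$
\mathbb E\big[\langle{\rm tr}B_k(a_t)X_k(t)\rangle_k\,\langle{\rm tr}B'_k(a_t)X_k(t)\rangle_k\big]
=N\kappa\,\big\langle\overline{{\rm tr}B_kB_k'}\;g_k(0,t)\big\rangle_k+O(1/t).\tag{S6}
$$

## 2. Roughness on a ring

On $\mathbb Z$ or on the ring, define

$$
p_t(d)=\frac1N\sum_{x=1}^N\mathbb E\,|G_{x,x+d}(t)-\nu\delta_{d0}|^2 .
$$

This function is even and sums to $\chi$. The Bloch matrices of $e^{-iqx}Ae^{iqx}$ are $A_{k+q}$, so

$$
S_t(q):=\sum_dp_t(d)(1-\cos qd)=\chi-\frac1N\big\langle\mathbb E\,{\rm tr}X_kX_{k+q}\big\rangle_k=\frac1{2N}\big\langle\mathbb E\|X_k-X_{k+q}\|^2\big\rangle_k .
$$

On the ring, $q\in(2\pi/L)\mathbb Z$, and this average runs over the $L$ allowed momenta. We claim that for $0<|q|\le\pi$,

$$
\Big|S_t(q)-\chi\big\langle1-e^{-2D_*q^2t}\big\rangle_k\Big|\le C\min\big\{q^2(1+t)^2,\ |q|+e^{-ct}\big\}.\tag{S7}
$$

The first bound follows from $\|U_k-U_{k+q}\|\le2|q|t$. For $|q|\le\pi/N$, the second follows by summing (S5) over $B=B'=T_\alpha$. For larger $|q|$ it is trivial. On the ring, replacing the discrete average of $e^{-2D_*q^2t}$ by the integral costs $O(1/L)=O(|q|)$, because its $k$-derivative is uniformly bounded.

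Divide (S7) by $q^2$, and use the first bound for $|q|\le(1+t)^{-2}$ and the second elsewhere. The integral over $q$ is then $O(\log(2+t))$. The sum $L^{-1}\sum_{q\ne0}$ is $O(\log(2+\min(t,L)))$.

*Proof of Theorem 1.* Let $\Lambda=\{1,\dots,L/2\}$. For each history, $G_{xx}(t)$ is periodic with cell average $\nu$. The quantum mean of $\hat h_{L/2}$ is therefore $O(1)$. By Wick's theorem, its quantum variance is $\sum_{x\in\Lambda,\,y\notin\Lambda}|G_{xy}|^2$.

At fixed $d=y-x$, the allowed $x$ form an arc. Replacing $\mathbb E|G_{xy}|^2$ by $p_t(d)$ thus costs $O(p_t(d))$ for each $d$, and $O(1)$ in total. Fourier transformation gives

$$
w^2=\frac1L\sum_{n\ {\rm odd},\ -L/2<n\le L/2}\frac{S_t(2\pi n/L)}{\sin^2(\pi n/L)}+O(1).
$$

Insert (S7). Replacing the sine by its argument and extending the sum to all odd $n$ each cost $O(1)$. The result is Eq. (6). ∎

## 3. Growth between hard walls

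### 3.1 Reduction to the infinite chain

Let $P_x$ project onto the sites up to $x$, and put

$$
K_x=U(t)^\dagger P_xU(t)-P_x=\int_0^tU(s)^\dagger\, i[H^0,P_x]\,U(s)\,ds .
$$

The current $i[H^0,P_x]$ has rank two and is supported on $\{x,x+1\}$. In trace norm, $\|K_x\|_1\le2t$.

For a fixed history, the mean of $\hat h_x$ is its initial value plus $m_x={\rm Tr}\,G_0K_x$. The quantum covariance of $\hat h_x$ and $\hat h_y$ is

$$
Q_{xy}={\rm Re\,Tr}\,[G_0K_x(1-G_0)K_y].
$$

Therefore

$$
{\rm Cov}(\hat h_x,\hat h_y)=\mathbb EQ_{xy}+{\rm Cov}(m_x,m_y).\tag{S8}
$$

The right side also makes sense on $\mathbb Z$. We show that the two geometries agree up to $O(t^{-3})$.

On $\mathbb Z$, the operator $e^{\lambda x}Ue^{-\lambda x}$ has Bloch matrices $U_{k+i\lambda}$. The expectation $\mathbb E\,U_{k+i\lambda}^\dagger U_{k+i\lambda}$ is obtained by evolving the identity matrix with the generator

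$$
\Psi\mapsto i\big(H_{k+i\lambda,a}^\dagger\Psi-\Psi H_{k+i\lambda,a}\big)+\gamma\nabla\Psi .
$$

By Sec. 1.2, at $\lambda=0$ this generator has a simple zero eigenvalue and a uniform gap. The first-order shift of that eigenvalue is proportional to ${\rm tr}\,v_k=0$. The semigroup is thus bounded by $Ce^{C\lambda^2t}$ for $|\lambda|\le\lambda_0$. Using both signs of $\lambda$, for any initial clock state and $0\le s'\le s\le t$,

$$
\mathbb E|U(s,s')_{yb}|^2\le C\exp\big(-2\lambda|y-b|+C\lambda^2t\big),\qquad0\le\lambda\le\lambda_0 .
$$

Take $\lambda=\lambda_0\sqrt{(\log t)/t}$. For sufficiently large $K$, the right side is $O(t^{-12})$ whenever $|y-b|\ge K\sqrt{t\log t}-2$.

The open chain is obtained by deleting the bonds $(0,1)$ and $(L,L+1)$. Denote its operators by a circle. Duhamel's formula gives

$$
\big\|\big(U^\circ(s)^\dagger-U(s)^\dagger\big)|y\rangle\big\|\le\int_0^s\Big(\sum_{b\in\{0,1,L,L+1\}}|U(s,s')_{yb}|^2\Big)^{1/2}ds'.
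$$

Applying this at $y=x$ and $y=x+1$ yields $\mathbb E\|K_x^\circ-K_x\|_1^2=O(t^{-8})$. Since $\|K_x\|_1,\|K_x^\circ\|_1\le2t$, the right side of (S8) changes by $O(t^{-3})$. The same holds for density covariances, because $\hat n_x-\nu=\hat h_x-\hat h_{x-1}$. For the rest of Sec. 3 we work on $\mathbb Z$.

### 3.2 Quantum covariance

Let $r=y-x\ge0$. Since $G_0$ commutes with $P_x$, and $G=G(t)$ is a projector,

$$
Q_{xy}=\tfrac12{\rm Tr}\big([G,P_x]^\dagger[G,P_y]\big)=\sum_{i\le x,\ j>y}|G_{ij}|^2 .
$$

Averaging over cells as in Sec. 2, and using the Fourier coefficients of the Fejér kernel, we obtain

$$
\mathbb EQ_{xy}=\sum_{d>r}(d-r)\,p_t(d)+O(1)=\int_{-\pi}^\pi\frac{dq}{2\pi}\,\frac{S_t(q)\cos qr}{4\sin^2(q/2)}+O(1).
$$

By (S7),

$$
\mathbb EQ_{xy}=\chi\langle\Phi(r,D_*t)\rangle_k+O(\log t).\tag{S9}
$$

### 3.3 Fluctuations between kick histories

We have $m_{x+N}=m_x$ and $m_x-m_{x-1}=G_{xx}(t)-G_{xx}(0)$. By (S1) and (S6), ${\rm Var}\,G_{xx}(t)=O(t^{-1/2})$. So $m_x$ differs from its cell average $m$ by a random variable of variance $O(t^{-1/2})$. The currents sum to minus the velocity operator, and ${\rm tr}\,v_k=0$. Hence

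$$
m=-\frac1N\int_0^t\langle{\rm tr}\,v_kX_k(s)\rangle_k\,ds .
$$

We use the standard martingale decomposition of such time integrals [14]. Put $Y_t=\langle{\rm tr}f_k(a_t)X_k(t)\rangle_k$. Equation (2) and Dynkin's formula give

$$
Nm=Y_t-Y_0-M_t .
$$

Here $M_t$ is a martingale. When the clock leaves the state $a$ at time $s$, it jumps by $\langle{\rm tr}\,\nabla f_k(a)X_k(s)\rangle_k$. Applying (S6) for $s\ge1$, and then (S4), we find

$$
\begin{aligned}
\mathbb EM_t^2&=\gamma\int_0^t\mathbb E\,\langle{\rm tr}\,\nabla f_k(a_s)X_k(s)\rangle_k^2\,ds\\
&=2N\chi\int_0^t\langle D_*\,g_k(0,s)\rangle_k\,ds+O(\log t)\\
&=N\chi\big\langle\sqrt{2D_*t/\pi}\big\rangle_k+O(\log t).
\end{aligned}
$$

The term $Y_0$ is deterministic, and ${\rm Var}\,Y_t=O(t^{-1/2})$ by (S6). By the Cauchy–Schwarz inequality, all cross terms with $M_t$ are $O(1)$. Consequently

$$
{\rm Cov}(m_x,m_y)=\frac\chi N\,\langle\Phi(0,D_*t)\rangle_k+O(\log t).\tag{S10}
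$$

Equations (S8)–(S10) prove Theorem 2(a). ∎

### 3.4 Density correlations

For $x\ne y$, Wick's theorem gives

$$
{\rm Cov}(\hat n_x,\hat n_y)=-\mathbb E|G_{xy}|^2+{\rm Cov}(G_{xx},G_{yy}).
$$

For the first term, insert (S1) and apply (S5) to the traceless parts of $E_{yx}$ and $E_{xy}$. These satisfy ${\rm tr}BB'=1-\delta_d/N$. The phases in (S1) leave a factor $e^{\pm iqd}$ in the $q$-integral. Hence

$$
\mathbb E|G_{xy}|^2=\kappa(N-\delta_d)\langle g_k(d,t)\rangle_k+O(1/t).
$$

For the second term, apply (S6) to the traceless parts of $E_{xx}$ and $E_{yy}$, which satisfy ${\rm tr}BB'=\delta_d-1/N$. Since $\mathbb EG_{xx}-\nu=O(e^{-ct})$,

$$
{\rm Cov}(G_{xx},G_{yy})=\kappa(N\delta_d-1)\langle g_k(0,t)\rangle_k+O(1/t).
$$

This proves Theorem 3. ∎

## 4. Saturation between hard walls

Momentum conservation is broken only at the two ends of the chain. We show that this is enough for relaxation at rate $L^{-2}$. The idea of using an end to address single sites with periodic operations comes from global quantum control [15].

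### 4.1 A Poincaré inequality

**Lemma 3.** In case (iii), $\|O\|^2\le CL^2\mathcal E(O)$ for every $O\in\mathcal W$.

*Proof.* Put $\varepsilon^2=\mathcal E(O)$. Call a one-particle operator $A$ *controlled* if $\|A\|\le C$ and $\|\widehat AO\|\le C\varepsilon$. This property survives a bounded number of commutators and linear combinations. If $A$ is Hermitian and controlled, conjugation by $e^{iA}$ moves $O$ by at most $C\varepsilon$.

*Step 1: a boundary operator and two cycles.* The operators $B_b$ of (S3), now restricted to $1\le x<L$, are controlled. Write $n_x=|x\rangle\langle x|$. Direct computation gives

$$
\tfrac12[[\Pi_N,B_N],B_N]=\Pi_N-\Pi_1+n_1-n_L,\qquad\tfrac12[[n_1-n_L,B_1],B_1]=n_1-n_2 .
$$

Hence $Z=n_1-n_2$ is controlled.

Up to phases, $s_b=e^{i\pi B_b/2}$ swaps the two ends of each bond in $B_b$. Define

$$
R=s_1s_2\cdots s_N,\qquad R'=(s_1s_Ns_1)\,s_2\cdots s_{N-1}.
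$$

Conjugation by either operator moves $O$ by at most $C\varepsilon$.

A product of all adjacent transpositions of a chain, each used once, is a single cycle. So $R$ permutes the $L$ sites in one cycle. It sends $1\to2$, and it sends $x\to x-N$ for $x\equiv1$, $x>1$. The set $I_1=\{x\equiv1\}$ is therefore an arc of $\ell=L/N$ consecutive points on this cycle.

The factor $s_1s_Ns_1$ swaps $x$ and $x+2$ for $x\equiv0$, $x<L$. So $R'$ fixes each site of $I_1$ and permutes the remaining sites in one cycle.

*Step 2: the off-diagonal part.* Work in the occupation basis, and let $Z_j=R^jZR^{-j}$ for $0\le j<L$. These are the differences of neighboring occupations along the cycle of $R$.

For distinct configurations $I,J$, the function $1_I-1_J$ is nonzero and has sum zero. The sum of its squared differences along the cycle therefore lies between $1$ and $16$. Thus, for any operator $O'$,

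$$
\|O'_{\rm off}\|^2\le\sum_j\|\widehat Z_jO'\|^2\le16\|O'\|^2 .
$$

Take $O'=R^{-1}OR-O$. Then $R^{-j}OR^j=O+\sum_{i<j}R^{-i}O'R^i$, and so

$$
\|\widehat Z_jO\|\le\|\widehat ZO\|+\sum_{i<j}\|\widehat Z_iO'\|\le C\varepsilon+4\sqrt L\,\|O'\|\le C\sqrt L\,\varepsilon .
$$

Summing the squares over $j$ gives $\|O_{\rm off}\|^2\le CL^2\varepsilon^2$.

*Step 3: the diagonal part.* Conjugation by $R$ or $R'$ preserves the splitting into diagonal and off-diagonal parts. Hence $\phi(I)=O_{II}$ satisfies

$$
\sum_I|\phi(RI)-\phi(I)|^2+\sum_I|\phi(R'I)-\phi(I)|^2\le C\varepsilon^2.\tag{S11}
$$

Also $\sum_I\phi(I)=0$. It therefore suffices to find a constant $\phi_0$ with $\sum_I|\phi(I)-\phi_0|^2\le CL^2\varepsilon^2$. For $r=1$, this is the Poincaré inequality on a cycle.

For $r=2$, relabel the sites so that $R$ is the shift on $\mathbb Z_L$ and $I_1=\{1,\dots,\ell\}$. For $y\in I_1$, set

$$
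e(y)=\sum_{x\notin I_1}|\phi(R'x,y)-\phi(x,y)|^2 .
$$

Then $\sum_ye(y)\le C\varepsilon^2$. Following the cycle of $R'$ gives

$$
|\phi(x,y)-\phi(x',y)|^2\le L\,e(y)\qquad(x,x'\notin I_1).\tag{S12}
$$

Choose $y_0\in I_1$ with $e(y_0)\le C\varepsilon^2/L$. Choose any $x_0\notin I_1$, and put $\phi_0=\phi(x_0,y_0)$.

Given $y\in I_1$, let $j=y-y_0$. At least $L-2\ell\ge L/3$ sites $x$ satisfy $x,x+j\notin I_1$. For each of them, an $R$-path of length $|j|<\ell$ joins $\{x,y_0\}$ to $\{x+j,y\}$. Any unordered pair lies on at most two of these paths. By (S11) and Cauchy–Schwarz, some such $x$ therefore has $|\phi(x+j,y)-\phi(x,y_0)|^2\le C\varepsilon^2$. Together with (S12), this gives

$$
|\phi(x,y)-\phi_0|^2\le C\big(L\,e(y)+\varepsilon^2\big)\qquad(y\in I_1,\ x\notin I_1).\tag{S13}
$$

The orbits of $R$ on pairs are labeled by the cyclic distance $d=1,\dots,L/2$. Orbit $d$ contains the pair $\{y_d,y_d+d\}$, where $y_d=\ell-((d-1)\bmod\ell)$. Here $y_d\in I_1$ and $y_d+d\notin I_1$, and each value of $y_d$ occurs at most $N$ times. On orbit $d$,

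$$
\sum_I|\phi(I)-\phi_0|^2\le2L\,|\phi(y_d+d,y_d)-\phi_0|^2+2L^2\sum_I|\phi(RI)-\phi(I)|^2 .
$$

Summing over $d$ and using (S11) and (S13) gives the bound $CL^2\varepsilon^2$. ∎

### 4.2 Relaxation of the roughness

Lemmas 1 and 3 give $\|\Psi\|^2\le CL^2(\|\Theta\|^2+\|\Psi\|\|\Theta\|)$. Hence $\|(\mathcal L-i\omega)\Psi\|\ge cL^{-2}\|\Psi\|$ for all real $\omega$.

We apply Theorem 1.3 of Ref. [16]. It states that an m-accretive operator $A$ on a Hilbert space obeys $\|e^{-tA}\|\le e^{\pi/2-t\psi}$, where

$$
\psi=\inf\{\|(A-i\omega)\Psi\|:\ \omega\in\mathbb R,\ \|\Psi\|=1\}.
$$

By (S2), $-\mathcal L$ is accretive on a finite-dimensional space, so it qualifies. Thus

$$
\|e^{t\mathcal L}\|\le e^{\pi/2-ct/L^2}.\tag{S14}
$$

Let $n=\nu L$ be the particle number. Put $\sigma_x=1/2$ on the left half of the chain and $\sigma_x=-1/2$ on the right half. Then

$$
\hat h_{L/2}=\sum_x\sigma_x\hat n_x,\qquad\hat h_{L/2}^2=\frac n4+\sum_{x<y}2\sigma_x\sigma_y\,\hat n_x\hat n_y .
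$$

The one-particle operator $\sigma$ is traceless. It and $G_0$ have Hilbert–Schmidt norm $O(\sqrt L)$. By (S14), the averaged mean of $\hat h_{L/2}$ is $O(Le^{-ct/L^2})$.

The two-particle operator with diagonal entries $2\sigma_x\sigma_y$ has normalized trace $-1/(2(L-1))$, and its traceless part has norm $O(L)$. It is paired with the projector onto the $n(n-1)/2$ initially occupied pairs, which also has norm $O(L)$. Therefore

$$
w^2=\frac n4-\frac{n(n-1)}{4(L-1)}+O\big(L^2e^{-ct/L^2}\big).
$$

The constant term equals $\chi L^2/(4(L-1))$. This proves Theorem 2(b). ∎

## 5. Diffusion constant of the four-site bump

Let $T$ be the unit shift on $\mathbb C^4$. By uniqueness, $f_k(a)=T^afT^{-a}$ with $f=f_k(0)$. We use the plane-wave basis $i^{mx}/2$, $m\in\mathbb Z_4$. In this basis $H_k^0$ and $v_k$ are diagonal, with entries

$$
\epsilon_m=-2\cos(k+\pi m/2),\qquad v_m=2\sin(k+\pi m/2).
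$$

Every entry of $V_0$ equals $1/\eta$. With $r_m=\sum_nf_{mn}$, Eq. (2) reads

$$
\Gamma_{mn}f_{mn}+\frac i\eta(r_m-r_n^*)=v_m\delta_{mn},\qquad\Gamma_{mn}=\gamma(1-i^{\,n-m})+i(\epsilon_n-\epsilon_m).
$$

Write $\Gamma=\Gamma'+i\Gamma''$, $f_{mn}=\varphi_{mn}-ij_{mn}$ and $\rho_m={\rm Re}\,r_m/\eta$. The diagonal equations say that the antisymmetric flow $j$ has divergence

$$
\sum_nj_{mn}=\eta v_m/2.\tag{S15}
$$

For $m\ne n$, the remaining equations are

$$
\Gamma'\varphi+\Gamma''j=-\tfrac12(v_m+v_n),\qquad\Gamma'j-\Gamma''\varphi=\rho_m-\rho_n .
$$

By (S4), $2D=\sum_{m<n}\Gamma'(j^2+\varphi^2)$. Eliminate $\varphi$ with the first equation. The second is then the Lagrange condition for minimizing this convex quadratic form subject to (S15). Hence

$$
2D=\min_j\sum_{m<n}\left[\Gamma'_{mn}j_{mn}^2+\frac{\big(\Gamma''_{mn}j_{mn}+\frac12(v_m+v_n)\big)^2}{\Gamma'_{mn}}\right].
$$

Put $e_m=\epsilon_{m+1}-\epsilon_m$. Then $e_0=-e_2=2(\cos k+\sin k)$, $e_1=-e_3=2(\cos k-\sin k)$, and $v_m+v_{m+1}=e_m$. With $\theta=4k$,

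$$
e_0^2+e_1^2=8,\qquad(e_0e_1)^2=8(1+\cos\theta),\qquad e_0e_1(e_0^2-e_1^2)=16\sin\theta .
$$

We obtain $2\gamma D=\min\mathcal Q$, where

$$
\mathcal Q=\sum_{m=0}^3\Big[\gamma^2j_{m,m+1}^2+\big((e_m-\gamma)j_{m,m+1}+\tfrac12e_m\big)^2\Big]+(2\gamma^2+4+e_0e_1)j_{02}^2+(2\gamma^2+4-e_0e_1)j_{13}^2 .
$$

The solutions of (S15) have three real parameters $\xi,\zeta,\mu$. With $A=\xi e_1+\zeta e_0$ and $B=\xi e_0-\zeta e_1$, they are

$$
(j_{01},j_{12},j_{23},j_{30})=(\mu+A,\ \mu-B,\ \mu-A,\ \mu+B),
$$

$$
j_{02}=\eta\sin k-A+B,\qquad j_{13}=\eta\cos k+A+B .
$$

Substitution gives

$$
\begin{aligned}
\mathcal Q={}&64(\gamma^2+1)\xi^2+\eta(\gamma^2+1-\cos\theta)(16\xi+2\eta)\\
&+64(\gamma^2+3)\zeta^2-64\gamma\mu\zeta+8(\gamma^2+2)\mu^2-16(\gamma+\eta\sin\theta)\zeta+16\mu+4 .
\end{aligned}
$$

Minimizing successively over $\xi$, $\mu$ and $\zeta$ yields

$$
2\gamma D=\eta^2\Big[\gamma^2+1-\frac{\cos^2\theta}{\gamma^2+1}\Big]+\frac{4\gamma^2}{\gamma^2+2}-\frac{\big[\gamma(\gamma^2-2)+(\gamma^2+2)\eta\sin\theta\big]^2}{(\gamma^2+2)W}.
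$$

Expanding the square gives Eq. (4). The coefficient of $\sin^24k$ there is strictly positive, so $D$ is not constant. This proves Proposition 1. ∎
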